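\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title[Modular cohomotopy and primary operations]{On Modular Cohomotopy and Primary Cohomology Operations}
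\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, let $G$ be a $\Zp$-module and let $\pi^n(X;G)=[X,M_n(G)]$. For $G$ cyclic, $n\geq 2p-1$ and $\dim X\leq n+2p-3$, Li, Pan and Wu described this group up to an extension. We compute the extension class, and so obtain a necessary and sufficient condition for splitting, for every $G$ and, at odd primes, for all stable dimensions up to $n+4p-6$. For $p$ odd and $G$ finitely generated we then remove the stability hypothesis. For every $n\geq 3$ we enumerate $\pi^n(X;G)$ by primary cohomology operations up to an explicit dimension $D(n,G)$, and we prove that primary operations do not suffice in dimension $D(n,G)+1$. Finally, connective $K$-theory gives a formula for the stable groups of finite complexes up to dimension $n+2p^2-2p-3$, or $n+5$ if $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

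Cohomotopy with coefficients in an abelian group $G$ goes back to Peterson \cite{Pe}. It is the set $\pi^n(X;G)=[X,M_n(G)]$ of homotopy classes of maps into the Moore space whose reduced homology is $G$ in degree $n$. In the stable range $\dim X\leq 2n-2$ it is an abelian group. The canonical map from $M_n(G)$ to the Eilenberg--MacLane space $K_n(G)$ induces the cohomotopy Hurewicz map
\[h^n\colon \pi^n(X;G)\to H^n(X;G),\]
and one would like to read off its image, its fibres and the group structure from the cohomology of $X$.

For $G=\Z$ and $\dim X\leq n+1$ the fibres were found by Pontrjagin \cite{Po} when $n=2$ and by Steenrod \cite{St} when $n\geq 3$. Steenrod's theorem leaves a group extension, which was determined by Larmore and Thomas \cite{LT} and by Taylor \cite[Section 6.1]{Ta}; see \cite{KMT,JR} for geometric treatments. Li, Pan and Wu \cite[Theorem 1.1]{LPW} obtained the analogous extension
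\begin{equation}\label{eq:LPW}
0\to \frac{H^{n+2p-3}(X;G/p)}{\PP^1\rho\,H^{n-1}(X;G)}\to \pi^n(X;G)\xra{h^n}H^n(X;G)\to 0
\end{equation}
for $G=\Zp$ or $\Z/p^r$, assuming $n\geq 2p-1$ and $\dim X\leq n+2p-3$. Here $\rho$ is reduction mod $p$. They characterized splitting for $G=\Zp$ and gave sufficient conditions for $G=\Z/p^r$. More recently they studied integral stable cohomotopy in codimensions two and three \cite{LPW2}. In this paper we solve the extension problem for all coefficients and find, for odd $p$, finitely generated $G$ and each $n\geq3$, the exact range of dimensions in which primary operations determine $\pi^n(X;G)$.

We fix some conventions. Complexes are connected based CW-complexes, maps are based, and cohomology is reduced. Throughout, $p$ is a prime, $G$ is a $\Zp$-module, and
\[q=2p-2,\qquad c_p=4p-6\quad(p\text{ odd}),\qquad c_2=1.\]
If $p=2$, then $\PP^1=\Sq^2$ and $\beta=\Sq^1$. We write $C[k]$ for the kernel of multiplication by $k$ on a group $C$. Let $SG$ be the Moore spectrum of $G$, and put $E^m(X;G)=[\Sigma^\infty X,\Sigma^mE\wedge SG]$ for a spectrum $E$. When $E$ is the Eilenberg--MacLane spectrum $H\Z/p$, we denote this group by
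\[V^m(X;G)\cong H^m(X;G/p)\oplus H^{m+1}(X;G[p]).\]
The Steenrod algebra acts on it through the factor $H\Z/p$; explicit formulas are in Lemma \ref{lem:V}. There is an exact sequence
\begin{equation}\label{eq:Bock}
H^{m-1}(X;G)\xra{\rho}V^{m-1}(X;G)\xra{\delta}H^m(X;G)\xra{p}H^m(X;G)
\end{equation}
with $\rho\delta=\beta$. Put $\PP_G=\PP^1\rho$ and
\begin{align*}
K(X;G)&=\ker\big(\PP_G\colon H^n(X;G)\to V^{n+q}(X;G)\big),\\
T(X;G)&=\coker\big(\PP_G\colon H^{n-1}(X;G)\to V^{n+q-1}(X;G)\big).
\end{align*}
The first theorem needs no finiteness assumption on $X$ or $G$.

\begin{theorem}\label{thm:stable}
Let $X$ be a complex with $\dim X\leq\min\{n+c_p,\,2n-2\}$. There is an exact sequence, natural in $X$,
\begin{equation}\label{eq:ext}
0\to T(X;G)\xra{j}\pi^n(X;G)\xra{h^n}K(X;G)\to 0.
\end{equation}
Let $Z$ be the kernel of $\PP^1\beta$ on $V^{n-1}(X;G)$.
\begin{enumerate}[1.]
\item We have $K(X;G)[p]=\delta Z$. If $y\in Z$ and $h^n(f)=\delta y$, then
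\[p\cdot f=j[\PP^1y].\]
This formula determines the class of \eqref{eq:ext} in $\Ext(K(X;G),T(X;G))$.
\item The sequence \eqref{eq:ext} splits if and only if $\PP^1Z=\PP_GH^{n-1}(X;G)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:split}
Let $n\geq 2p-1$ and $\dim X\leq n+2p-3$. Then \eqref{eq:LPW} is exact for every $G$.
\begin{enumerate}[1.]
\item Suppose that $p$ is odd or that $G[2]\subseteq 2G$; this includes $G=\Z/p^r$ whenever $p^r\neq2$. Then \eqref{eq:LPW} splits if and only if
\[\PP^1H^{n-1}(X;G/p)=\PP^1\rho\,H^{n-1}(X;G).\]
\item For $G=\Z/2$, the sequence \eqref{eq:LPW} splits if and only if
\[\Sq^1H^n(X;\Z/2)\subseteq \Sq^2H^{n-1}(X;\Z/2).\]
\end{enumerate}
\end{corollary}

Outside the stable range cup products enter. Let $p$ be odd, let $n\geq3$, and let $G\neq0$ be finitely generated. Write $G=G_1\oplus\dots\oplus G_l$, where $G_i=\Z/p^{r_i}$, $1\leq r_1\leq\dots\leq r_l\leq\infty$, and $r_i=\infty$ stands for $G_i=\Zp$. For a class $x$ with coefficients in $\Z/p^r$, $r<\infty$, let $x'$ be its Bockstein for the sequence $\Z/p^r\to\Z/p^{2r}\to\Z/p^r$. Given $u=(u_i)\in H^n(X;G)$ and $y=(y_i)\in H^{n-1}(X;G)$, define $\QQ(u)$ and its derivative $\QQ_u(y)$ by the following components. They are indexed by pairs $i\leq k$ and have coefficients in $G_i\otimes G_k=G_i$.
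\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
\hline
present when&$\QQ(u)$&$\QQ_u(y)$\\
\hline
$i<k$ or $n$ is even&$u_iu_k$&$y_iu_k+(-1)^nu_iy_k$\\
$r_k<\infty$, and ($i<k$ or $n$ is odd)&$u_iu_k'$&$y_iu_k'-(-1)^nu_iy_k'$\\
\hline
\end{tabular}
\end{center}
Denote by $W^{2n}(X;G)$ and $W^{2n-1}(X;G)$ the direct sums of cohomology groups in which $\QQ(u)$ and $\QQ_u(y)$ lie. For example, if $G=\Z/p^r$, then $\QQ(u)$ is $u^2$ for even $n$ and $uu'$ for odd $n$. Define $D(n,G)$ to be the minimum of $n+4p-6$ and the numbers in the appropriate box below.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
\hline
$G$&$n$ even&$n$ odd\\
\hline
$\Zp$&$2n+2p-5$&$4p-4$ if $n=3$; none if $n\geq5$\\
$\Z/p^r$&$2n+2p-5,\quad 3n-2$&$2n+2p-4,\quad 3n-2$\\
not cyclic&$2n+2p-5,\quad 3n-3$&$2n+2p-5,\quad 3n-3$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:unstable}
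Let $p$ be odd, $n\geq3$, $G\neq0$ finitely generated, and $\dim X\leq D(n,G)$. A class $u\in H^n(X;G)$ is in the image of $h^n$ if and only if $\PP_G(u)=0$ and $\QQ(u)=0$. In that case $(h^n)^{-1}(u)$ is in bijection with the cokernel of
\[(\PP_G,\QQ_u)\colon H^{n-1}(X;G)\to V^{n+q-1}(X;G)\oplus W^{2n-1}(X;G).\]
\end{theorem}

This range cannot be enlarged by using other primary operations. By a \emph{primary equivalence} between complexes $X$ and $X'$ we mean isomorphisms $H^m(X;\Lambda)\cong H^m(X';\Lambda)$, for all $m\geq1$ and all abelian groups $\Lambda$, which commute with the operations induced by all maps
\[K_{m_1}(\Lambda_1)\times\dots\times K_{m_s}(\Lambda_s)\to K_m(\Lambda).\]

\begin{theorem}\label{thm:sharp}
Let $p$ be odd, $n\geq3$ and $G\neq0$ finitely generated. There is a primary equivalence between simply connected finite complexes $X,X'$ of dimension $D(n,G)+1$ such that
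\[\big|(h^n_X)^{-1}(u)\big|\leq\big|(h^n_{X'})^{-1}(u)\big|<\infty\]
for all $u\in H^n(X;G)\cong H^n(X';G)$, and the first inequality is strict for some $u$. In particular, $|\pi^n(X;G)|<|\pi^n(X';G)|$ if $G$ is finite.

For $p=2$ the same holds in dimension $n+2$, provided that $n\geq4$ or $G$ is cyclic.
\end{theorem}

\begin{remark}
For odd $p$, the inequality $n+2p-3\leq D(n,G)$ holds for all $n\geq3$ if $G=\Zp$, and exactly for $n\geq p$ otherwise. So in the dimensions considered in \cite{LPW}, the hypothesis $n\geq2p-1$ can be lowered to $n\geq3$ for $\Zp$ and to $n\geq p$ for $\Z/p^r$, with \eqref{eq:LPW} replaced by Theorem \ref{thm:unstable}. For $G=\Z/p^r$ and $3\leq n<p$ no description by primary operations exists. We do not treat the unstable problem for $n=2$.
\end{remark}

In the stable range one can go further with operations in connective $K$-theory. Consider the following maps of $p$-local spectra. The last two are the usual lifts of $\psi^a-1$ defining the connective image-of-$J$ spectrum \cite{BR}, where $\ell$ is the Adams summand, $a$ generates $(\Z/p^2)^\times$ for odd $p$, and $a=3$ for $p=2$.
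\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
\hline
$p$&$\theta\colon E_0\to E_1$&$c$\\
\hline
any&$\PP^1\rho\colon H\Zp\to\Sigma^qH\Z/p$&$c_p$\\
odd&$\ell\to\Sigma^q\ell$&$2p^2-2p-3$\\
$2$&$ko\to\Sigma^4ksp$&$5$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:K}
Take $\theta$ and $c$ from a row of this table. Let $G$ be finitely generated and let $X$ be a finite complex with $\dim X\leq\min\{n+c,\,2n-2\}$. Let $\theta_k$ be the map induced by $\theta$ on $E_0^{n+1}(X\wedge M_1(\Z/p^k);G)$. Then $\pi^n(X;G)$ has the same rank as $H^n(X;G)$, and
\[\big|\pi^n(X;G)[p^k]\big|=\frac{\big|E_0^n(X;G)[p^k]\big|\cdot\big|E_1^{n-1}(X;G)/p^k\big|}{|\im\theta_k|}\qquad(k\geq1).\]
These numbers determine $\pi^n(X;G)$ up to isomorphism.
\end{theorem}

Several of our tools come from earlier work. Exactness of \eqref{eq:ext} is a standard Postnikov argument. Studying such an extension through multiplication by $p$ is the method of Larmore and Thomas \cite{LT}, and our criterion is the analogue with coefficients of \cite[Theorem 6.2]{Ta} and \cite[Lemma 3.1]{LPW2}. Finite odd-primary stable homotopy types in a range comparable to that of Theorem \ref{thm:stable} were classified by Henn \cite{He} and by Drozd and Kolesnyk \cite{DK}. Counting lifts and extensions by means of self-homotopies is due to Barcus and Barratt \cite{BB}, James and Thomas \cite{JT} and Rutter \cite{Ru}; we use the free loop formulation of \cite{Ta}. When $X$ is a sphere, Theorem \ref{thm:unstable} gives known homotopy groups of spheres and Moore spaces \cite{To,CMN}. The comparison of the sphere with the image-of-$J$ spectrum is classical, and Theorem \ref{thm:K} adds to it only a counting argument which settles the group extensions.

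Section \ref{sec:prelim} collects known results and some lemmas. Theorem \ref{thm:stable} and Corollary \ref{cor:split} are proved in Section \ref{sec:stable}, Theorems \ref{thm:unstable} and \ref{thm:sharp} in Section \ref{sec:unstable}, and Theorem \ref{thm:K} in Section \ref{sec:K}.

\section{Preliminaries}\label{sec:prelim}

From now on $H=H\Z/p$, and $S$ is the $p$-local sphere spectrum. For $r<\infty$, $\beta_r$ is the Bockstein of $\Z/p\to\Z/p^{r+1}\to\Z/p^r$, so that $\beta_rx$ is the mod $p$ reduction of $x'$.

\subsection{Spheres and Eilenberg--MacLane spaces}

\begin{theorem}[cf.~\cite{To}]\label{thm:Toda}
The first nonzero homotopy group of $S$ in positive degrees is $\pi_{q-1}(S)=\Z/p$, and the corresponding $k$-invariant is $\PP^1\rho$.
\begin{enumerate}[1.]
\item If $p=2$, then $\pi_2(S)=\Z/2$ is generated by $\eta^2$.
\item If $p$ is odd, the generator $\alpha_1$ of $\pi_{q-1}(S)$ comes from elements $\alpha_1(m)\in\pi_{m+q-1}(S^m)$ of order $p$, $m\geq3$, and $\alpha_1(3)\circ\alpha_1(2p)\neq0$. The next nonzero group is $\pi_{2q-1}(S)=\Z/p$, generated by $\alpha_2\in\langle\alpha_1,p,\alpha_1\rangle$.
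\end{enumerate}
\end{theorem}

\begin{theorem}[Cartan, cf.~{\cite[Theorem 10.3]{May}}]\label{thm:Cartan}
Let $p$ be odd and $m\geq3$. The mod $p$ cohomology ring of $K_m(\Z/p^r)$ is free graded-commutative. Let $u$ be the reduction of the fundamental class, and $v$ the image of the fundamental class under $\beta_r$. The generators of degree less than $m+2q$ are
\[u,\quad v,\quad \PP^1u,\quad\beta\PP^1u,\quad\PP^1v,\quad\beta\PP^1v,\]
and $\PP^2u$ is a generator if $m\geq5$. For $K_m(\Zp)$ the same holds with the classes involving $v$ omitted.
\end{theorem}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:trunc}
Suppose that $S\to E$ is an isomorphism on $\pi_i$ for $i\leq c$. If $\dim X\leq n+c$, then $[\Sigma^\infty X,\Sigma^nSG]\cong E^n(X;G)$. If also $\dim X\leq2n-2$, this group is $\pi^n(X;G)$.
\end{lemma}

\begin{proof}
By the universal coefficient sequences, $SG\to E\wedge SG$ is an isomorphism on $\pi_i$ for $i\leq c$. Homotopy classes of maps out of $X$ depend only on the $(n+c)$-th Postnikov section of the target, which gives the first claim. The second is Freudenthal's theorem.
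\end{proof}

\begin{lemma}\label{lem:V}
Let $\nu$ be the composite $G[p]\to G\to G/p$. There is an isomorphism $V^m(X;G)\cong H^m(X;G/p)\oplus H^{m+1}(X;G[p])$, natural in $X$, under which
\begin{align*}
\beta(a,b)&=(\beta a\pm\nu b,\,-\beta b),\\
\PP^1(a,b)&=(\PP^1a,\,\PP^1b)&&(p\text{ odd}),\\
\Sq^2(a,b)&=(\Sq^2a+\nu\,\Sq^1b,\,\Sq^2b)&&(p=2).
\end{align*}
The first component of $\rho x$ is the reduction $\bar x$ of $x$. If $G=\Z/p^r$, the second is $\pm\beta_rx$.
\end{lemma}

\begin{proof}
The $H$-module $H\wedge SG$ has homotopy groups $G/p$ in degree $0$ and $G[p]$ in degree $1$, so it splits as $H(G/p)\vee\Sigma H(G[p])$. For finite $X$ the resulting isomorphism is the external product
\[\pi_*(H\wedge SG)\otimes H^*(X;\Z/p)\xra{\cong}V^*(X;G).\]
On the first factor $\beta$ acts as the homology Bockstein $\pm\nu$, and operations of degree at least $2$ act trivially. The three identities therefore follow from the Cartan formula. They extend to all $X$, because a cohomology class with coefficients in a vector space is determined by its restrictions to finite subcomplexes.

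The first component of $\rho$ is a map $HG\to H(G/p)$, and is determined by its effect on $\pi_0$. For $G=\Z/p^r$ the second component is the composite $H\Zp\wedge SG\to H\Zp\wedge S^1\to H\wedge S^1$ of the pinch map and reduction, which is $\pm\beta_r$.
\end{proof}

\begin{lemma}\label{lem:Ext}
Let $K,T$ be abelian groups with $pT=0$. To an extension $0\to T\to C\to K\to0$ assign the homomorphism $K[p]\to T$ sending $u$ to $p\tilde u$, where $\tilde u\in C$ lifts $u$. This defines an isomorphism $\Ext(K,T)\cong\Hom(K[p],T)$.
\end{lemma}

\begin{proof}
Factor multiplication by $p$ as $K\twoheadrightarrow pK\hookrightarrow K$. The induced composite
\[\Ext(K,T)\to\Ext(pK,T)\to\Ext(K,T)\]
is zero, and its first map is onto. So its second map is zero, and the sequence $0\to K[p]\to K\to pK\to0$ shows that restriction $\Ext(K,T)\to\Ext(K[p],T)$ is an isomorphism. Since $K[p]$ is a direct sum of copies of $\Z/p$, we are reduced to the evident case $K=\Z/p$.
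\end{proof}

The next lemma is the exact homotopy sequence of a fibration, taken at an arbitrary base point; compare \cite[Theorem 1.2]{Ta}.

\begin{lemma}\label{lem:fibre}
Let $\Phi$ be the homotopy fibre of $g\colon Y\to Y'$ over a point $y_0'$, and let $y\in Y$. The preimage of $[y]$ under $\pi_0\Phi\to\pi_0Y$ is nonempty if and only if $g(y)$ lies in the component of $y_0'$. In that case it is in bijection with the set of cosets $\pi_1(Y',g(y))/g_*\pi_1(Y,y)$.\qed
\end{lemma}

\section{Steenrod operations and stable modular cohomotopy}\label{sec:stable}

\subsection{A universal formula for the extension}
Define a spectrum $F$ by the fibre sequence
\begin{equation}\label{eq:F}
\Sigma^{q-1}H\xra{\partial}F\xra{h}H\Zp\xra{\PP^1\rho}\Sigma^qH.
\end{equation}
Let $U$ be the homotopy pullback of $h$ and $\delta\colon\Sigma^{-1}H\to H\Zp$, with projections $e\colon U\to F$ and $e'\colon U\to\Sigma^{-1}H$. Since $\delta$ is the fibre of $p$ and $h$ is the fibre of $\PP^1\rho$, there are fibre sequences
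\begin{equation}\label{eq:U}
U\xra{e}F\xra{ph}H\Zp,\qquad U\xra{e'}\Sigma^{-1}H\xra{\PP^1\beta}\Sigma^qH.
\end{equation}
The following identity does not involve $G$, which is why it settles all coefficients at once.

\begin{lemma}\label{lem:universal}
There is a unit $\lambda\in\Z/p$ such that $p\cdot e=\lambda\,\partial\circ\PP^1\circ e'$.
\end{lemma}

\begin{proof}
Since $h\circ(pe)=0$, we have $pe=\partial w$ for some $w\in H^{q-1}(U;\Z/p)$. Let $\mathcal A^i$ be the part of degree $i$ of the Steenrod algebra. The second sequence in \eqref{eq:U} gives an exact sequence
\[\mathcal A^q\xra{(e')^*}H^{q-1}(U;\Z/p)\to\mathcal A^0\xra{\ \cdot\,\PP^1\beta\ }\mathcal A^{q+1}.\]
The last map is injective, and $\mathcal A^q$ is spanned by $\PP^1$. Hence $w=\lambda\PP^1e'$ for some $\lambda\in\Z/p$.

Suppose that $\lambda=0$. Then $pe=0$, so by the first sequence in \eqref{eq:U} we can write $p\cdot 1_F=s\circ(ph)$ with $s\colon H\Zp\to F$. As $\pi_0F=\Zp$ is torsion-free, $s$ is inverse to $h$ on $\pi_0$. Thus $hs$ is an equivalence. Since $\PP^1\rho\,h=0$, this forces $\PP^1\rho=0$, a contradiction.
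\end{proof}

\begin{proposition}\label{prop:F}
For any complex $X$ there is a natural exact sequence
\[0\to T(X;G)\xra{j}F^n(X;G)\xra{h}K(X;G)\to0\]
such that $pf=j[\PP^1y]$ whenever $f\in F^n(X;G)$ and $y\in V^{n-1}(X;G)$ satisfy $hf=\delta y$.
\end{proposition}

\begin{proof}
Smash \eqref{eq:F} with $SG$ and let $j$ be induced by $\lambda\partial$. This gives the exact sequence. Smashing with $SG$ preserves homotopy pullbacks of spectra, so if $hf=\delta y$ there is $g\in U^n(X;G)$ with $eg=f$ and $e'g=y$. Lemma \ref{lem:universal} now gives $pf=\lambda\partial\PP^1y$.
\end{proof}

\subsection{The splitting criterion}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Theorem \ref{thm:Toda}, $F$ is the $c_p$-th Postnikov section of $S$. Hence $\pi^n(X;G)\cong F^n(X;G)$ by Lemma \ref{lem:trunc}, and Proposition \ref{prop:F} gives \eqref{eq:ext} and the formula for $pf$. By \eqref{eq:Bock}, the elements of $H^n(X;G)[p]$ are the classes $\delta y$. Since $\PP_G\delta y=\PP^1\beta y$, we get $K(X;G)[p]=\delta Z$.

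The group $T(X;G)$ is killed by $p$. So by Lemma \ref{lem:Ext} the extension class corresponds to the homomorphism $\delta y\mapsto[\PP^1y]$ on $\delta Z$. It vanishes if and only if $\PP^1Z\subseteq\PP_GH^{n-1}(X;G)$. The opposite inclusion always holds, because $\beta\rho=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
Theorem \ref{thm:stable} applies. Since $\dim X\leq n+q-1$, we have $V^{n+q}(X;G)=0$ and $V^{n+q-1}(X;G)=H^{n+q-1}(X;G/p)$. Thus \eqref{eq:ext} becomes \eqref{eq:LPW}, and $Z=V^{n-1}(X;G)$. By Lemma \ref{lem:V},
\[\PP^1Z=\begin{cases}\PP^1H^{n-1}(X;G/p)&p\text{ odd},\\
\Sq^2H^{n-1}(X;G/2)+\nu\,\Sq^1H^n(X;G[2])&p=2.\end{cases}\]
If $G[2]\subseteq2G$, then $\nu=0$. If $G=\Z/2$, then both $\nu$ and reduction mod $2$ are the identity. The two statements follow.
\end{proof}

\begin{remark}
For $G=\Z/p^r$ with $r\geq2$, Lemma \ref{lem:V} makes the criterion explicit in the whole range of Theorem \ref{thm:stable}. The sequence splits if and only if, for all $a\in H^{n-1}(X;\Z/p)$ and $b\in H^n(X;\Z/p)$ killed by $\PP^1\beta$, there is $x\in H^{n-1}(X;\Z/p^r)$ with $\PP^1\bar x=\PP^1a$ and $\PP^1\beta_rx=\PP^1b$.
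\end{remark}

\begin{example}
Let $X=M_n(\Z/2^s)$ and $G=\Z/2^r$, with $n\geq3$. By Corollary \ref{cor:split}, the sequence \eqref{eq:LPW} splits unless $r=s=1$, in agreement with the classical computation of maps between Moore spaces. For $s=1<r$ the map $H^n(X;\Z/2^{r-1})\to H^n(X;\Z/2^r)$ is injective and $\Sq^1H^n(X;\Z/2)\neq0$, while $H^{n-1}(X;G)=0$. So the condition on $\Sq^1$ in \cite[Theorem 1.1(2a)]{LPW} is not necessary for splitting, contrary to Remark 1.2(1) in the arXiv version of that paper.
\end{example}

\begin{example}
Let $p$ be odd and let $L=S^{2m-1}/(\Z/p^s)$ be a lens space with $p\nmid m$. Suppose that $n=2(m-p+1)\geq2p$, so that $\dim L=n+2p-3$, and let $r>s$. For the usual mod $p$ generators $x,y$ of degrees $1,2$ we have $\PP^1(xy^{m-p})=m\,xy^{m-1}\neq0$. On the other hand, reduction mod $p$ vanishes on $H^{n-1}(L;\Z/p^r)=\Hom(\Z/p^s,\Z/p^r)$. Hence \eqref{eq:LPW} is a nonsplit extension of $\Z/p^s$ by $\Z/p$, and $\pi^n(L;\Z/p^r)\cong\Z/p^{s+1}$.
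\end{example}

\section{Cup products and unstable modular cohomotopy}\label{sec:unstable}

In this section $n\geq3$, $G\neq0$ is finitely generated and $M=M_n(G)$. Unless stated otherwise, $p$ is odd and $d=D(n,G)+1$. The definition of $D(n,G)$ shows that
\begin{equation}\label{eq:d}
d\leq n+2q-1,\quad\text{with equality only if }n\geq5.
\end{equation}

\subsection{A two-stage model of the Moore space}
Let $B$ be the product of Eilenberg--MacLane spaces representing $V^{n+q}(-;G)\oplus W^{2n}(-;G)$, and define $Y$ by the fibre sequence
\begin{equation}\label{eq:Y}
\Omega B\to Y\to K_n(G)\xra{(\PP_G,\QQ)}B.
\end{equation}
The cohomology of $M$ vanishes above degree $n+1$. Hence $M\to K_n(G)$ lifts to a map $\alpha\colon M\to Y$, which is unique up to homotopy.

\begin{proposition}\label{prop:conn}
The map $\alpha$ is $d$-connected.
\end{proposition}

\begin{proof}
We compute the mod $p$ Serre spectral sequence of $\Omega B\to Y\to K_n(G)$ in total degrees at most $d$. In this proof cohomology is unreduced. Let $u_i,v_i\in H^*(K_n(G);\Z/p)$ be the classes of Theorem \ref{thm:Cartan} for the summand $G_i$; the class $v_i$ is absent if $r_i=\infty$.

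\emph{The fibre.} The factors of $\Omega B$ belonging to $\PP_G$ have fundamental classes $x_i$ of degree $n+q-1$ and, if $r_i<\infty$, $y_i$ of degree $n+q$. Up to units, the transgression $\tau$ sends
\begin{equation}\label{eq:xy}
x_i,\ \beta x_i,\ y_i,\ \beta y_i,\ \PP^1x_i\quad\text{to}\quad
\PP^1u_i,\ \beta\PP^1u_i,\ \PP^1v_i,\ \beta\PP^1v_i,\ \PP^2u_i.
\end{equation}
Here we used $\PP^1\PP^1=2\PP^2$. By \eqref{eq:d}, $\PP^1x_i$ has degree at most $d$ only if $n\geq5$, and then $\PP^2u_i$ is a generator.

Each component of $\QQ$ contributes a fundamental class $z$ of degree $2n-1$ or $2n$ and, if its coefficient group $G_i$ is finite, the class $\beta_{r_i}z$. Call these the \emph{$z$-classes}. Up to units their transgressions are
\[\begin{array}{ll}
u_i^2,\quad u_iv_i&(i=k,\ n\text{ even}),\\
u_iv_i,\quad v_i^2&(i=k,\ n\text{ odd}),\\
u_iu_k,\quad v_iu_k\pm p^{r_k-r_i}u_iv_k,\quad u_iv_k,\quad v_iv_k\qquad&(i<k),
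\end{array}\]
where terms containing an absent class are omitted. These elements form a basis of the homogeneous quadratic polynomials in the $u_i$ and $v_i$.

The classes on the left of \eqref{eq:xy} and the $z$-classes span $H^b(\Omega B;\Z/p)$ for $0<b\leq d$. Indeed, the other generators coming from $x_i,y_i$ have degree at least $n+2q>d$. The other generators coming from a class $z$ have degree at least $|z|+q$, which exceeds $d$ by the definition of $D(n,G)$. A product of two classes from \eqref{eq:xy} has degree at least $2n+2q-2>d$. If $z$-classes occur, then $d\leq2n+q-1$, whereas the product of a $z$-class and a class from \eqref{eq:xy} has degree at least $3n+q-2$. A product of two $z$-classes has degree at least $4n-2$, which exceeds $d$ unless $G=\Zp$. For $G=\Zp$ the only such product is the square of a class of odd degree, and is zero.

\emph{The mixed terms.} Consider the terms $a\otimes t$ of total degree at most $d$, where $a$ is a monomial of positive degree in the base and $t$ is one of the classes above. All of them occur in the following table.
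\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
\hline
case&upper bounds for $d$&$a\otimes t$&$a\,\tau(t)$\\
\hline
$\Zp$, $n$ even&$2n+q-2$&$u^m\otimes z$ $(m\geq1)$&$u^{m+2}$\\
$\Zp$, $n$ odd&$n+2q-1$&$u\otimes x,\ u\otimes\beta x$&$u\PP^1u,\ u\beta\PP^1u$\\
$\Z/p^r$, $n$ even&$2n+q-2,\ 3n-1$&$u\otimes z$&$u^3$\\
$\Z/p^r$, $n$ odd&$2n+q-1,\ 3n-1$&$u\otimes x$&$u\PP^1u$\\
not cyclic&$2n+q-2,\ 3n-2$&none&\\
\hline
\end{tabular}
\end{center}
The same bounds show that every nonzero decomposable monomial of degree at most $d$ in the base either is quadratic in the $u_i,v_i$ or occurs in the last column.

\emph{The differentials.} Define $\mu(a\otimes t)=(-1)^{|a|}a\,\tau(t)$ on the part of the $E_2$-term with positive fibre degree and total degree at most $d$. By Theorem \ref{thm:Cartan} and the lists above, $\mu$ is injective, and its cokernel in degrees at most $d$ has the basis $1,u_i,v_i$. Since each $t$ is transgressive, an element $\xi$ of fibre degree $b$ is a cycle until the page $E_{b+1}$. There its differential is the class of $\mu(\xi)$ modulo the image under $\mu$ of the rows below $b$. By injectivity this class is nonzero if $\xi\neq0$. So only the bottom row survives, and $H^*(Y;\Z/p)$ has the basis $1,u_i,v_i$ in degrees at most $d$.

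It follows that $\alpha$ is an isomorphism on mod $p$ homology in degrees at most $d$, so $H_m(Y,M;\Z/p)=0$ for $m\leq d$. Both spaces are simply connected, and their reduced homology groups are finitely generated $\Zp$-modules. Hence $H_m(Y,M;\Z)=0$ for $m\leq d$, and the relative Hurewicz theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
By Proposition \ref{prop:conn}, $[X,M]\to[X,Y]$ is a bijection. Apply Lemma \ref{lem:fibre} to the fibre sequence
\[\Map_*(X,Y)\to\Map_*(X,K_n(G))\to\Map_*(X,B).\]
This identifies the image of $h^n$, and it remains to compute the map on fundamental groups at $u$.

Let $t\in H^1(S^1)$ be a generator. A loop at $u$ gives a class $1\times u+t\times y$ in $H^n(S^1_+\wedge X;G)$, and taking the coefficient of $t$ identifies $\pi_1(\Map_*(X,K_n(G)),u)$ with $H^{n-1}(X;G)$. The same holds for each factor of $B$. Since $\PP_G$ is stable, it sends $t\times y$ to $t\times\PP_Gy$, up to signs in the components, which do not affect the isomorphism type of the cokernel. For $\QQ$, we use $t^2=0$ and $(ty)'=-ty'$ to get
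\begin{align*}
(u_i+ty_i)(u_k+ty_k)&=u_iu_k+t\big(y_iu_k+(-1)^nu_iy_k\big),\\
(u_i+ty_i)(u_k+ty_k)'&=u_iu_k'+t\big(y_iu_k'-(-1)^nu_iy_k'\big).
\end{align*}
The coefficients of $t$ are the components of $\QQ_u(y)$.
\end{proof}

\begin{remark}
Suppose that $\dim X\leq D(n,G)$ and $W^{2n-1}(X;G)=W^{2n}(X;G)=0$. The second condition always holds if $G=\Zp$ and $n$ is odd. Then the map from $Y$ to the fibre of $\PP_G$ induces a bijection $\pi^n(X;G)\cong F^n(X;G)$. With the resulting group structure, all the conclusions of Theorem \ref{thm:stable} hold, by the same proof.
\end{remark}

\begin{example}
Let $n$ be even with $4\leq n<q$, let $G=\Z/p^r$, and let $X=S^{n-1}\times S^n$. Then $\dim X\leq\min\{n+2p-3,\,D(n,G)\}$. By Theorem \ref{thm:unstable}, the fibre of $h^n$ over $k\in G=H^n(X;G)$ is in bijection with $G/kG$. The fibres have different sizes, so no group structure on $\pi^n(X;G)$ makes $h^n$ a homomorphism.
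\end{example}

\subsection{Optimality of the range}
We shall attach cells along maps which primary operations cannot see, but which are essential in the free loop space $LM$. Let $\kappa\colon M\to LM$ be the inclusion of the constant loops and $\omega\colon\Omega M\to LM$ that of the based loops. Since $\kappa$ is a section of the evaluation fibration, composition with $\omega$ takes essential maps to essential maps. The next lemma holds at all primes.

\begin{lemma}\label{lem:attach}
Let $m\geq n$. Let $A,P,Q$ be simply connected finite complexes of dimension at most $m$, and let $R$ be a finite complex whose cells, apart from the base point, have dimension greater than $m$. Consider a composite
\[\phi\colon R\xra{\psi}P\vee Q\xra{(g,g')}A,\]
and put $X=A\cup_\phi CR$ and $X'=A\vee\Sigma R$.
\begin{enumerate}[1.]
\item Suppose that $g$ is zero in cohomology with all coefficients, and that the projection of $\psi$ to $Q$ is null-homotopic. Then there is a primary equivalence between $X$ and $X'$, given in degree $n$ by restriction to $A$.
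\item Suppose that $[\Sigma R,M]$ and the fibres of $h^n_A$ are finite, and that $\sigma\phi$ is essential for some $\sigma\colon A\to LM$. Then the fibres of $h^n_X$ and $h^n_{X'}$ satisfy the inequalities of Theorem \ref{thm:sharp}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For both $X$ and $X'$, restriction to $A$ is an isomorphism on cohomology in degrees at most $m$, and the collapse onto $\Sigma R$ induces an isomorphism in degrees greater than $m$. This identifies their cohomology groups.

Let $\Theta$ be an operation. Write its argument as $(x,y)$, where $x$ collects the classes of degree at most $m$ and $y$ the others. If the value of $\Theta$ has degree at most $m$, it can be computed on $A$, so it is the same for $X$ and $X'$. Assume that it has degree greater than $m$. Let $K'$ and $K''$ be the products of Eilenberg--MacLane spaces representing $x$ and $y$. As $y$ comes from $\Sigma R$, the map $(x,y)$ factors through the coaction as
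\[X\to X\vee\Sigma R\to K'\vee K''\subseteq K'\times K''.\]
Hence $\Theta(x,y)=\Theta(x,0)+\Theta(0,y)$, and likewise for $X'$. The second summand is computed on $\Sigma R$. So it suffices to show that $\Theta(x,0)$ vanishes for both spaces. For $X'$ this holds because $x$ is pulled back from $A$.

For $X$, put $C=(P\vee Q)\cup_\psi CR$. The map $C\to X$ is a cohomology isomorphism in degrees greater than $m$, and the projection $P\vee Q\to Q$ extends to a map $C\to Q$. The pullback of $x$ to $C$ is determined by its restriction to $P\vee Q$, and this restriction vanishes on $P$. Therefore the pullback of $x$ comes from $Q$. Since $\dim Q\leq m$, we get $\Theta(x,0)=0$.

(2) Put $N_0=|[\Sigma R,M]|$. Every fibre of $[X',M]\to[A,M]$ has $N_0$ elements. By Lemma \ref{lem:fibre}, applied to
\[\Map_*(X,M)\to\Map_*(A,M)\xra{\phi^*}\Map_*(R,M),\]
every fibre of $[X,M]\to[A,M]$ has at most $N_0$ elements. Regard $\sigma$ as a loop in $\Map_*(A,M)$, based at a map $f$. If $f\phi$ is essential, the fibre over $f$ is empty. If not, then $\phi^*\sigma$ is a nontrivial element of $\pi_1(\Map_*(R,M),f\phi)$, since otherwise $\sigma\phi\simeq\kappa f\phi\simeq*$. In either case the fibre over $f$ has fewer than $N_0$ elements. Summing over the fibres of $h^n_A$ gives the inequalities.
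\end{proof}

Write $\hat f$ for the adjoint of a map $f$ out of a suspension. We denote Whitehead products of maps by $[-,-]$ and Samelson products by $\langle-,-\rangle$. The following is a form of a classical calculation; compare \cite{BB}.

\begin{lemma}\label{lem:Wh}
For maps $f\colon\Sigma C\to M$ and $k\colon\Sigma C'\to\Omega M$ we have
\[[\kappa f,\omega k]=\pm\,\omega\circ\langle\hat f,k\rangle\colon\ \Sigma(C\wedge C')\cong C\wedge\Sigma C'\to LM.\]
\end{lemma}

\begin{proof}
Up to sign, Whitehead products are adjoint to Samelson products. Identify $\Omega LM$ with $L\Omega M$, in which the multiplication is pointwise. The adjoint of $\kappa f$ sends $x\in C$ to the constant loop at $\hat f(x)$. Up to the sign caused by interchanging two loop coordinates, the adjoint of $\omega k$ sends $y\in C'$ to the loop $t\mapsto k(t\wedge y)$. Their commutator is the loop whose value at $t$ is the commutator of $\hat f(x)$ and $k(t\wedge y)$. Up to sign, this is the adjoint of $\omega\circ\langle\hat f,k\rangle$.
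\end{proof}

Put $N=M_{n-1}(G)$, which is a suspension. Let $E\colon N\to\Omega M$ be adjoint to the identity of $M=\Sigma N$, and let $\iota_i\colon S^n\to M$ be the bottom cell of the summand $G_i$. We use the following standard facts, for which see \cite{Ne}.
\begin{enumerate}[(a)]
\item The mod $p$ homology of $\Omega M$ is the tensor algebra on $H_*(N;\Z/p)$. Its generators are the Hurewicz images $a_i$ of $\hat\iota_i$ and, for $r_i<\infty$, classes $b_i$ of degree $n$. Samelson products of maps out of suspensions induce graded commutators.
\item Stably, $\Omega M$ is the wedge of the smash powers of $N$.
\item For odd $p$, $r\leq s<\infty$ and $m,m'\geq2$,
\[M_m(\Z/p^r)\wedge M_{m'}(\Z/p^s)\simeq M_{m+m'}(\Z/p^r)\vee M_{m+m'+1}(\Z/p^r).\]
\end{enumerate}

\begin{lemma}\label{lem:alpha}
If $w\colon S^m\to\Omega M$ is nonzero in mod $p$ homology and $m\geq3$, then $w\circ\alpha_1(m)$ is not divisible by $p$.
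\end{lemma}

\begin{proof}
By (b) and (c), $\Sigma^\infty\Omega M$ is a wedge of suspended Moore spectra of cyclic $\Zp$-modules. The hypothesis implies that the projection of $w$ to some summand $\Sigma^mS\Lambda$, with $\Lambda\neq0$, generates $\pi_m(\Sigma^mS\Lambda)=\Lambda$. The projection of $w\alpha_1$ then generates $\pi_{q-1}(S\Lambda)=\Z/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For each value of $d$ we give data as in Lemma \ref{lem:attach}, with $\dim R=d-1$ and $m=\dim P$. Unless it is specified, $Q$ is a point; otherwise $\psi$ factors through a Whitehead product, so its projection to $Q$ is null-homotopic. In every case the cells of $P$ have dimension greater than $\dim A$, so $g$ is zero in cohomology. Write
\[\chi\colon M_{d-2}(\Z/p)\to S^{d-1}\]
for the pinch map. For a map $\gamma$ out of $S^{d-1}$, the composite $\gamma\chi$ is essential exactly when $\gamma$ is not divisible by $p$.

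\emph{Case 1: $d=n+2q-1$.} Here $n\geq5$. Take $A=S^{n-1}$, $\sigma=\omega\hat\iota_1$ and $P=M_{n+q-2}(\Z/p)$. Let $g\colon P\to A$ be an extension of $\alpha_1$, let $\tilde\alpha_1\colon S^{d-1}\to P$ be a coextension of $\alpha_1$, and put $\psi=\tilde\alpha_1\chi$. Stably $g\tilde\alpha_1=\pm\alpha_2$, and $\iota_1\alpha_2$ is nonzero in $\pi_{2q-1}(SG)=G/p$, hence not divisible by $p$. So $\sigma\phi$ is essential.

\emph{Case 2: $G=\Zp$, $n=3$, $d=4p-3$.} Let $A=S^2\cup e^4\cup\dots\cup e^{2p-2}$ be the $(2p-1)$-skeleton of the James construction $\Omega S^3$, and let $\sigma$ be the composite $A\to\Omega M\to LM$. The adjoint of $\alpha_1(3)$ compresses to a map $g\colon P=S^{2p-1}\to A$. Put $R=S^{4p-4}$ and $\psi=\alpha_1(2p-1)$. Then $\sigma\phi$ is essential because $\alpha_1(3)\alpha_1(2p)\neq0$.

For the next two cases we define $A$, $\sigma$ and a map $g$ from a sphere $P$ to $A$ as follows.
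\begin{enumerate}[(I)]
\item If $n$ is even or $G$ is not cyclic, take $A=S^n\vee S^{n-1}$ and $\sigma=(\kappa\iota_1,\omega\hat\iota_l)$. Let $g\colon S^{2n-2}\to A$ be the Whitehead product of the inclusions.
\item If $n$ is odd and $G=\Z/p^r$, take $A=M\vee N$ and $\sigma=(\kappa,\omega E)$. By (c) there is a map $S^{2n-1}\to N\wedge N$ representing the integral homology generator, whose mod $p$ reduction is $a_1\otimes b_1-b_1\otimes a_1$. Let $g$ be its composite with the Whitehead product $N\wedge N\to A$ of the inclusions.
\end{enumerate}
By Lemma \ref{lem:Wh} and (a), $\sigma g=\omega w$ for a map $w\colon P\to\Omega M$ whose mod $p$ Hurewicz image is $\pm[a_1,a_l]$ in (I) and $\pm2[a_1,b_1]$ in (II). These classes are nonzero; note that if $l=1$ in (I), then $a_1$ has odd degree and $[a_1,a_1]=2a_1^2$.

\emph{Case 3: $d=2n+q-2$ in (I), or $d=2n+q-1$ in (II).} Then $P=S^{d-q}$. Put $\psi=\alpha_1\chi$. By Lemma \ref{lem:alpha}, $\sigma\phi=\omega w\alpha_1\chi$ is essential.

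\emph{Case 4: $d=3n-2$ with $G$ not cyclic, or $d=3n-1$ in (II).} Then $P=S^{d-n}$. Let $g'\colon Q=S^n\to A$ be the bottom cell of the first wedge summand. Let $\psi$ be $\chi$ followed by the Whitehead product $S^{d-1}\to P\vee Q$. By Lemma \ref{lem:Wh}, $\sigma\phi=\pm\omega\langle\hat\iota_1,w\rangle\chi$. The mod $p$ Hurewicz image of $\langle\hat\iota_1,w\rangle$ is $\pm[a_1,[a_1,a_l]]$ with $l>1$, or $\pm2[a_1,[a_1,b_1]]$. It is nonzero, as one sees from the coefficient of $a_1^2a_l$ or $a_1^2b_1$. So $\langle\hat\iota_1,w\rangle$ is not divisible by $p$, and $\sigma\phi$ is essential.

\emph{Case 5: $G=\Z/p^r$, $n$ even, $d=3n-1$.} Enlarge the space in (I) to $A=M\vee S^{n-1}$, with $\sigma=(\kappa,\omega\hat\iota_1)$ and the same $P,g,w$. Let $g'$ be the inclusion of $Q=M$, and let
\[\psi\colon R=N\wedge S^{2n-2}=M_{d-2}(G)\to P\vee Q\]
be the Whitehead product. Then $\sigma\phi=\pm\omega\langle E,w\rangle$. This is essential, since the image of $\langle E,w\rangle$ in mod $p$ homology contains $[b_1,2a_1^2]\neq0$.

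These cases cover all values of $D(n,G)$. It remains to treat the prime $2$.

\emph{Case 6: $p=2$, $d=n+2$.} Take $A=S^{n-1}$, $P=S^n$, $R=S^{n+1}$, $g=\eta$, $\psi=\eta$ and $\sigma=\omega\hat\iota_1$. The element $\iota_1\eta^2$ is stably nonzero, because $\pi_2(S)\otimes G$ injects into $\pi_2(SG)$. So $\sigma\phi$ is essential.

In all cases $n\leq\dim P$, and the cells of $R$ lie above $\dim P$; in Cases 1, 3, 4 and 5 this follows from $q>2$ and $n>2$. In those four cases $[\Sigma R,M]$ is finite because $R$ is the Moore space of a finite group. In Case 2 this group is $\pi_{4p-3}(S^3)_{(p)}$, which is finite. In Case 6 it is $\pi_{n+2}(M)$, which is finite when $n\geq4$ or $G$ is cyclic. Finally, $[A,M]$ is finite in Case 2 and whenever $G$ is finite. In the remaining cases $A$ is a wedge of spheres of dimension at most $n$, and $h^n_A$ is bijective. So Lemma \ref{lem:attach} applies.
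\end{proof}

\section{Connective $K$-theory and stable modular cohomotopy}\label{sec:K}

Let $\theta\colon E_0\to E_1$ and $c$ be as in Theorem \ref{thm:K}, and let $J$ be the fibre of $\theta$. These spectra are connective, their homotopy groups are finitely generated $\Zp$-modules, and $\theta$ is surjective on rational homotopy groups. We also need the following fact.

\begin{theorem}\label{thm:J}
The unit of $E_0$ lifts to a map $S\to J$ which is an isomorphism on $\pi_i$ for $i\leq c$.
\end{theorem}

For the first row of the table this is Theorem \ref{thm:Toda}. For the other two it is the classical statement that $\pi_*S\to\pi_*J$ is onto and that the first element of its kernel is $\beta_1$, in degree $2p^2-2p-2$, or $\nu^2$, in degree $6$; see \cite[Chapter 1]{Ra} and \cite{BR}.

\begin{lemma}\label{lem:count}
Let $X$ be a finite complex, $G$ finitely generated and $k\geq1$. For $C=J,E_0,E_1$ write $C^m=C^m(X;G)$ and $\bar C^m=C^{m+2}(X\wedge M_1(\Z/p^k);G)$. Then, for all $m$,
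\[\big|J^m[p^k]\big|\cdot\big|\im(\bar E_0^{m-1}\to\bar E_1^{m-1})\big|=\big|E_0^m[p^k]\big|\cdot\big|E_1^{m-1}/p^k\big|.\]
\end{lemma}

\begin{proof}
Write $L(-)=\log_p|-|$ and $i_m=L(\im(\bar E_0^m\to\bar E_1^m))$. We must show that
\[\Delta_m=L(J^m[p^k])+i_{m-1}-L(E_0^m[p^k])-L(E_1^{m-1}/p^k)\]
is zero. The cofibration defining $M_1(\Z/p^k)$ and the structure of finitely generated $\Zp$-modules give
\[L(\bar C^m)=L(C^m/p^k)+L(C^{m+1}[p^k]),\qquad L(C^m/p^k)=L(C^m[p^k])+k\rk C^m.\]
Therefore
\begin{align*}
\Delta_m+\Delta_{m+1}={}&\Big(L(\bar J^m)-\big(L(\bar E_0^m)-i_m\big)-\big(L(\bar E_1^{m-1})-i_{m-1}\big)\Big)\\
&+k\big(\rk E_0^m-\rk J^m-\rk E_1^m\big).
\end{align*}
The first line vanishes by the long exact sequence of $J\to E_0\to E_1$. The second vanishes because $\theta$ has a section after rationalization. Thus $\Delta_m=-\Delta_{m+1}$. All the groups are zero for large $m$, so $\Delta_m=0$ for every $m$.
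\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
By Theorem \ref{thm:J} and Lemma \ref{lem:trunc}, $\pi^n(X;G)\cong J^n(X;G)$. The formula is now Lemma \ref{lem:count} with $m=n$. The statement about ranks holds because $S\to H\Zp$ is a rational equivalence. Finally, in a finitely generated $\Zp$-module $C$ the number of finite cyclic summands of order at least $p^k$ is $L(C[p^k])-L(C[p^{k-1}])$. So the rank and the orders $|C[p^k]|$ determine $C$.
\end{proof}

\end{document}
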